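\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\fg{\mathfrak g}\def\ug{\overline{\mathfrak g}}
\def\fh{\mathfrak h}\def\fe{\mathfrak e}\def\ff{\mathfrak f}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fn{\mathfrak n}
\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}
\def\ZZ{\mathbb Z}
\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}
\def\e{\varepsilon}\def\l{\lambda}\def\o{\omega}
\def\ta{\tilde\alpha}
\newcommand\rem{\medskip\noindent{\em Remark}.\hspace{2mm}}

\begin{document}
\title{A Weyl formula for $E_{7\frac12}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landsberg and Manivel proved, with the help of a computer, that the Cartan powers
of the intermediate Lie algebra $\fe_{7\frac12}$ have the dimensions predicted by the
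exceptional series. We give a short proof that needs no branching rule, no summation
and no computer. As a function of the highest weight, the dimension is a polynomial
of degree at most $91$, and it vanishes on $91$ hyperplanes. The same argument gives
their sextonionic formulas for the subexceptional and Severi series.
\end{abstract}

\maketitle

\section{Introduction}

The dimension formulas of Deligne, Cohen and de Man \cite{del,cdm} for the exceptional
series take integer values at one point between $\fe_7$ and $\fe_8$. In the parametrization
of \cite{LMadv} by the dimension $a$ of a composition algebra, this point is $a=6$.
Landsberg and Manivel \cite{LMsex} and Westbury \cite{west} placed a non-reductive
Lie algebra $\fe_{7\frac12}$ there. The main dimension formula of \cite[Theorem 7.1]{LMsex}
says that all its Cartan powers fit into the series:
\begin{equation}\label{main}
\dim \fe_{7\frac12}^{(k)}=\frac{2k+23}{23}\,
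\frac{\binom{k+15}{k}\binom{k+18}{k}\binom{k+22}{k}}{\binom{k+4}{k}\binom{k+7}{k}}.
\end{equation}
The proof in \cite{LMsex}, the only one we know of, decomposes the Cartan power into
$\fe_7$-modules and applies Weyl's formula to each. The resulting double sum is compared
with (\ref{main}) at $46$ values of $k$, using Maple. Four further formulas, for other rows of the
magic chart, each need their own decomposition and their own machine check.

Here we obtain the product directly, and all five formulas together. We let the highest weight
vary and use the classical fact that a skew-invariant polynomial vanishes on the
reflecting hyperplanes. The skew-invariance comes from an identity in four variables.
Apart from standard facts on root systems, the proof of (\ref{main}) relies only on Demazure's character formula.

Let $\ug$ be a simple Lie algebra of type $E_6$, $E_7$ or $E_8$, and $\b$ a root.
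The centralizer $\fg(\b)$ of the root vector $e_\b$ is spanned by the kernel of $\b$ in the Cartan subalgebra
and the $e_\d$ with $(\d,\b)\ge0$. When $\b$ is the highest root, this is the
{\it intermediate Lie algebra}
$$\fh\oplus\ug_1\oplus\ug_2$$
of \cite{LMsex}, where $\ug_i$ is the sum of the root spaces with $(\d,\b)=i$.
The semisimple part $\fh$ has type $A_5$, $D_6$ or $E_7$, and $\ug_{\pm1}$ are irreducible minuscule
$\fh$-modules. As all roots are conjugate, we may choose $\b$ freely. We take the simple root
$\a=\a_4$ at the branch node, and put
$$\fg=\fg(\a),\qquad M_\l=U(\fg)v_\l,$$
where $v_\l$ is a highest weight vector of the irreducible $\ug$-module of highest weight $\l$.
For $\ug=\fe_8$ we have $\fg=\fe_{7\frac12}$. Its Cartan power $\fg^{(k)}$ is the submodule of $S^k\fg$
generated by $x^k$, for $x$ a highest root vector of $\fh$. The highest root $\o_8$ of $\fe_8$ is orthogonal
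to $\a$, so it is also the highest root of $\fh$. Hence $x^k=v_{k\o_8}$ and $\fg^{(k)}=M_{k\o_8}$.

The shape of our product formula is not new. Lee, Sun and Wang \cite{LSW1,LSW2} introduced
the same Weyl vector and the same $91$ roots for $\fe_{7\frac12}$, and conjectured Weyl-type
dimension formulas with them. For the odd symplectic algebras, a Weyl formula is due to
Proctor \cite{proc}, and Mihai \cite{mihai} studied their flag manifolds as Schubert varieties.
The Schubert variety underlying our argument is a component of the minimal Springer fiber,
described by Dolgachev and Goldstein \cite{dg}. The weight $\rho-\o_4$ used below is familiar
as the infinitesimal character of the Joseph ideal \cite{jos}. None of these results is used in the proofs.

\subsection*{Overview} In \S2 we express $\dim M_\l$ through Demazure operators.
In \S3 we factor this expression when $\l$ is orthogonal to $\a$.
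In \S4 we read off the formulas of \cite[\S7]{LMsex}.

\medskip\noindent{\it Notation}: Simple roots $\a_i$ and fundamental weights $\o_i$ are
numbered as in \cite{bou}. We write $s_i$ for the simple reflections, $\ta$ for the highest root,
$\rho=\sum\o_i$, and $\Lambda$ for the weight lattice. Long roots have square length $2$.

\section{Highest weight modules}

The {\it Demazure operators} act on $\ZZ[\Lambda]$ by
$$D_if=\frac{f-e^{-\a_i}s_if}{1-e^{-\a_i}}.$$
The operator $D_i$ fixes $1$ and commutes with multiplication by $s_i$-invariants.
We recall the following from \cite{dem,and}; see also \cite[\S8.2]{kum}.
For a reduced word $w=s_{i_1}\cdots s_{i_r}$, the product $D_w=D_{i_1}\cdots D_{i_r}$ depends only on $w$.
One has $D_wD_i=D_{ws_i}$ if $w\a_i>0$, and $D_wD_i=D_w$ otherwise.
Finally, let $\l$ be dominant, $\fb$ the standard Borel subalgebra, and $v_{w\l}$ an extremal vector
of weight $w\l$. Then {\it the character of $U(\fb)v_{w\l}$ is $D_w(e^\l)$}.

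Given a root $\b$, let $\Phi(\b)$ consist of the roots $\d$ with $(\d,\b)>0$, together with the
negative roots orthogonal to $\b$. This is the positive system defined by $\b-t\rho$ for small $t>0$.
Let $w_\b$ be the element of the Weyl group taking it to the standard positive system.
A positive root $\d$ is made negative by $w_\b$ exactly when $(\d,\b)\le 0$.
We define a linear form on $\ZZ[\Lambda]$ by
$$\ell_\b(f)=\text{the sum of the coefficients of }D_{w_\b}f.$$

\begin{proposition}\label{rules} Let $\b$ be a root.
\begin{enumerate}
\item[(a)] If $(\b,\a_i)\le0$, then $\ell_\b D_i=\ell_\b$. If $(\b,\a_i)>0$, then $\ell_\b D_i=\ell_{s_i\b}$.
\item[(b)] For $\l$ dominant, $\dim U(\fg(\b))v_\l=\ell_\b(e^\l)$.
\item[(c)] The function $\l\mapsto\ell_\b(e^\l)$ on $\Lambda$ is a polynomial. Its degree is at most the number of
positive roots $\d$ with $(\d,\b)\le0$.
\end{enumerate}
\end{proposition}

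\begin{proof}
(a) In the first case $w_\b\a_i<0$. In the second $w_\b\a_i>0$, and $s_i$ does not change the sign of
any root orthogonal to $\b$. So $s_i\Phi(\b)=\Phi(s_i\b)$, that is, $w_\b s_i=w_{s_i\b}$.

(b) Let $\fn_\b$ be the sum of the root spaces in $\Phi(\b)$. Then $\fg(\b)=\fn_\b+(\fg(\b)\cap\fb)$,
so $U(\fg(\b))v_\l=U(\fn_\b)v_\l$ by the Poincar\'e--Birkhoff--Witt theorem.
A lift of $w_\b$ carries this space onto $U(\fb)v_{w_\b\l}$.

(c) The stated bound is the length of $w_\b$, so it is enough to see that each $D_i$ raises the degree by at most one.
Suppose $\ell$ is a linear form such that $\ell(e^\l)$ is a polynomial of degree at most $n$.
Write this polynomial as $q(\l)-q(\l-\a_i)$ with $\deg q\le n+1$. Then $\ell(D_ie^\l)=q(\l)-q(s_i\l-\a_i)$.
\end{proof}

We also need a weak form of the Chevalley formula in $K$-theory (compare \cite{pr}), which we prove directly.

\begin{lemma}\label{chev}
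For each positive root $\b$ there are integers $n_\d$, indexed by the roots $\d$ of greater height than $\b$,
such that
$$\ell_\b(e^\b f)=\ell_\b(f)+\sum_\d n_\d\,\ell_\d(f)\qquad\text{for all }f\in\ZZ[\Lambda].$$
\end{lemma}

\begin{proof}
We use descending induction on the height. The root $w_{\ta}\ta$ is dominant, so it equals $\ta$.
Thus $w_{\ta}$ is a product of simple reflections fixing $\ta$, and $D_{w_{\ta}}$ commutes with $e^{\ta}$.
This gives $\ell_{\ta}(e^{\ta}f)=\ell_{\ta}(f)$.

If $\b\ne\ta$, choose $i$ with $(\b,\a_i)=-1$ and let $\b'=\b+\a_i$. Then $\ell_\b=\ell_{\b'}D_i$, and
$$D_i(e^\b f)=e^\b\,\frac{f-s_if}{1-e^{-\a_i}}=e^{\b'}(D_if-f).$$
By induction,
$$\ell_\b(e^\b f)=\Big(\ell_{\b'}+\sum_\d n'_\d\,\ell_\d\Big)(D_if-f),$$
where each $\d$ is higher than $\b$ by at least two. Now $\ell_{\b'}D_i=\ell_\b$, and each
$\ell_\d D_i$ is $\ell_\d$ or $\ell_{\d-\a_i}$.
\end{proof}

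\section{The Weyl formula}

Put $\rho'=\rho-\o_4$, and let $\Psi$ be the set of positive roots $\d$ with $(\d,\a)\le0$.
It has $25$, $46$ or $91$ elements. Note that $(\rho',\a)=0$, and that $(\rho',\d)>0$ for $\d\in\Psi$.

\begin{theorem}\label{weyl}
For every dominant weight $\l$ orthogonal to $\a$,
$$\dim M_\l=\prod_{\d\in\Psi}\frac{(\l+\rho',\d)}{(\rho',\d)}.$$
\end{theorem}

The neighbors of $\a$ in the Dynkin diagram are $\a_2,\a_3,\a_5$. Two of them, $\a_i$ and $\a_j$, span
with $\a$ a root system of type $A_3$. Its highest root
$$\g=\g_{ij}=\a_i+\a+\a_j$$
satisfies $(\g,\a_i)=(\g,\a_j)=1$ and $(\g,\a)=0$. In the next two lemmas $i$ and $j$ are fixed,
and {\it symmetric} means invariant under $s_i$, $s_4$ and $s_j$.

\begin{lemma}\label{kill}
If $f\in\ZZ[\Lambda]$ is symmetric, then $\ell_\g\big((1-e^{-\g})f\big)=0$.
\end{lemma}

\begin{proof}
Let $F=e^{-\g}f$. Then $D_iF=D_jF=0$ and $D_4F=F$. We claim that $\ell_\d(F)=0$ for every root $\d\ne\g$.
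Given this, Lemma \ref{chev} yields $\ell_\g(e^\g F)=\ell_\g(F)$, as required.

If $(\d,\a_i)\le0$, then $\ell_\d(F)=\ell_\d(D_iF)=0$, and likewise for $j$.
Otherwise $(\d,\a_i)=(\d,\a_j)=1$, the value $2$ being excluded because $\a_i\perp\a_j$.
Since $(\d,\g)\le1$, we get $(\d,\a)\le-1$. The root $\d'=s_4\d$ then satisfies $(\d',\a)>0$
and $(\d',\a_i)=(\d,\a_i+\a)\le0$. So $\ell_\d(F)=\ell_{\d'}(D_4F)=\ell_{\d'}(F)=0$ by the first case.
\end{proof}

\begin{lemma}\label{four}
Let $\l$ be a weight orthogonal to $\a$, and let $\l'=s_\g(\l+\rho')-\rho'$. Then
$D_4D_iD_j(e^\l+e^{\l'})=(1-e^{-\g})f$ for some symmetric $f\in\ZZ[\Lambda]$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,x_3,x_4$ be the exponentials of $\o_i$, $\o_i-\a_i$, $\o_i-\a_i-\a$, $\o_i-\g$.
Then $s_i,s_4,s_j$ act on these as the transpositions $(12),(23),(34)$, and $e^{-\g}=x_4/x_1$.
Put $m=(\l,\a_i)+1$ and $n=-(\l,\a_j)-1$. Since $(\l+\rho',\g)=m-n$, we have
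$$e^\l=e^\mu x_1^{m-1}x_4^{n+1},\qquad e^{\l'}=e^\mu x_1^{n-1}x_4^{m+1},$$
with $e^\mu$ symmetric. This factor commutes with the three operators, so we omit it.

Write $y_{pq}=x_p^mx_q^n+x_p^nx_q^m$, and set
$$\begin{array}{ll}
A=y_{12}+y_{34},\qquad & P=(x_1-x_2)(x_3-x_4),\\
B=y_{13}+y_{24}, & Q=(x_1-x_3)(x_2-x_4),\\
C=y_{14}+y_{23}, & R=(x_1-x_4)(x_2-x_3)=Q-P.
\end{array}$$
The transpositions $(12)$ and $(34)$ take $(A,B,C,P,Q,R)$ to $(A,C,B,-P,R,Q)$,
and $(23)$ takes it to $(B,A,C,Q,P,-R)$. From the definition,
$$D_iD_j(x_1^{m-1}x_4^{n+1})=x_3x_4\,\frac{(x_1^m-x_2^m)(x_4^n-x_3^n)}{P}.$$
Adding the same expression with $m$ and $n$ exchanged gives $x_3x_4(C-B)/P$. Applying $D_4$, we obtain
$$\frac{x_2x_3x_4}{x_2-x_3}\Big(\frac{C-B}{P}-\frac{C-A}{Q}\Big)
=\Big(1-\frac{x_4}{x_1}\Big)\,x_1x_2x_3x_4\,\frac{AP-BQ+CR}{PQR}.$$
The last numerator is alternating in $x_1,\dots,x_4$, and $PQR$ is the Vandermonde product.
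Their quotient is therefore a symmetric Laurent polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
By Proposition \ref{rules}, there is a polynomial $p$ of degree at most $|\Psi|$ such that
$p(\l+\rho')=\ell_\a(e^\l)$ for all weights $\l$, and this number is $\dim M_\l$ when $\l$ is dominant.
Let $p_0$ be the restriction of $p$ to the hyperplane $\a^\perp$.

For $r\ne4$ we have $\ell_\a=\ell_\a D_r$ and $(\rho',\a_r)=1$. As $D_r(e^{s_r\l-\a_r})=-D_r(e^\l)$,
it follows that $p\circ s_r=-p$. In particular $p$ vanishes on $\a_2^\perp$, and $p_0$ changes sign under
$s_r$ whenever $\a_r\perp\a$.

Next, Proposition \ref{rules}(a) gives $\ell_\a=\ell_\g D_4D_iD_j$ for $\g=\g_{ij}$.
By the two lemmas, $\ell_\a(e^\l+e^{\l'})=0$ for every weight $\l$ orthogonal to $\a$.
So $p_0$ also changes sign under the three reflections $s_{\g_{ij}}$.

The roots just used are all orthogonal to $\a$, and they form the diagram
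$$\begin{array}{ccccccccccc}
\g_{23}&-&\a_1&-&\g_{35}&-&\a_6&-&\a_7&-&\a_8\\
&&&&&&|\\
&&&&&&\g_{25}
\end{array}$$
(omit $\a_8$ for $\fe_7$, and $\a_7,\a_8$ for $\fe_6$). This is the diagram of $\fh$, so their reflections
generate the Weyl group of $\fh$. Hence $p_0$ is skew-invariant under this group, and vanishes on
$\d^\perp\cap\a^\perp$ for every root $\d$ orthogonal to $\a$. The roots with $(\d,\a)=-1$ are the weights of
the minuscule module $\ug_{-1}$, so they form a single orbit. This orbit contains $\a_2$, so $p_0$ vanishes
on $\d^\perp\cap\a^\perp$ for these roots too.

We have found a hyperplane of zeros in $\a^\perp$ for each $\d\in\Psi$. These hyperplanes are distinct.
Indeed, the roots in a plane through $\a$ and $\d$ form a system of type $A_1\times A_1$ or $A_2$ in which $\a$
is simple, and only one of them lies in $\Psi$. Since $\deg p_0\le|\Psi|$, the polynomial $p_0(\xi)$
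is a constant multiple of $\prod_{\d\in\Psi}(\xi,\d)$. The constant is fixed by $p_0(\rho')=\dim M_0=1$.
\end{proof}

\section{Dimension formulas}

We can now prove Theorem 7.1 of \cite{LMsex}, together with the cases $a=6$ of Theorems 7.2 and 7.3 there.
The other cases of the latter two concern semisimple algebras and go back to \cite{LMadv}.

\begin{theorem}\label{exc}
Attach the values $a=-\frac43,-1,-\frac23,0,1,2,4,6,8$, in this order, to the Lie algebras
$\fsl_2,\fsl_3,\fg_2,\fso_8,\ff_4,\fe_6,\fe_7,\fe_{7\frac12},\fe_8$. For each of them and every $k\ge0$,
the $k$-th Cartan power of the adjoint representation has dimension
$$\frac{2k+3a+5}{3a+5}\,
\frac{\binom{k+2a+3}{k}\binom{k+\frac{5a}2+3}{k}\binom{k+3a+4}{k}}
{\binom{k+\frac a2+1}{k}\binom{k+a+1}{k}}.$$
\end{theorem}

In the other rows, the distinguished modules of \cite[\S6]{LMsex} are the $\fg$-submodules of the octonionic
modules generated by the quaternionic ones. For $\ug=\fe_7$ they are $\fg=M_{\o_1}$, $V=M_{\o_7}$ and $V_2=M_{\o_6}$.
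For $\ug=\fe_6$ they are $V=M_{\o_1}$ and its image under the diagram automorphism.
As before, the $k$-th Cartan power of $M_\o$ is generated by $v_\o^k$, so it is $M_{k\o}$.

\begin{theorem}\label{rows}
For the intermediate Lie algebra $\fg$ of $\fe_7$,
\begin{align*}
\dim\fg^{(k)}&=\frac{2k+13}{13}\,\frac{\binom{k+8}{k}\binom{k+10}{k}\binom{k+12}{k}}{\binom{k+2}{k}\binom{k+4}{k}},
\qquad
\dim V^{(k)}=\frac{k+7}{7}\,\frac{\binom{k+10}{k}\binom{k+13}{k}}{\binom{k+3}{k}},\\
\dim V_2^{(k)}&=\frac{k+5}{5(k+1)}\,
\frac{\binom{k+6}{k}\binom{k+7}{k}\binom{k+8}{k}\binom{k+9}{k}\binom{2k+13}{2k}}
{\binom{k+2}{k}\binom{k+3}{k}\binom{2k+6}{2k}}.
\end{align*}
For the intermediate Lie algebra of $\fe_6$,
$$\dim V^{(k)}=\frac{(k+3)(k+6)}{18}\,\frac{\binom{k+5}{k}\binom{k+8}{k}}{\binom{k+3}{k}}.$$
\end{theorem}

To prove these, we only have to list the factors in Theorem \ref{weyl}. We group them as in the triality model
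of \cite{LMadv}. Let $\fa$ be the space orthogonal to the simple roots $\a_2,\dots,\a_5$ of $\fso_8$, and let a bar denote
orthogonal projection to $\fa$. The nonzero projections of the roots form a root system of type $A_2$, $C_3$ or $F_4$.
Its simple roots are $\bar\a_1,\bar\a_6$, which are short, and (when present) $\bar\a_7,\bar\a_8$, which are long.
A long root has one preimage, which lies in $\fa$. A short root $\bar\d$ has eight preimages $\bar\d+\mu$,
where $\mu$ runs over the weights of an eight-dimensional representation of $\fso_8$.

Write these weights as $\pm\e_1,\dots,\pm\e_4$, with simple roots $\e_1-\e_2$, $\a=\e_2-\e_3$ and $\e_3\pm\e_4$.
In these coordinates $\rho'-\bar\rho'=2\e_1+\e_2+\e_3$, for each of the three representations.
The condition $(\d,\a)\le0$ removes $\e_2$ and $-\e_3$. Setting $h=(\rho',\bar\d)$, we see that on the six
remaining roots $\rho'$ takes the values
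\begin{equation}\label{six}
h-2,\quad h-1,\quad h,\quad h,\quad h+1,\quad h+2.
\end{equation}
The simple roots $\a_1$ and $\a_6$ are the lowest in their fibers, and $\rho'$ equals $1$ on them.
So $h=3$ for $\bar\a_1$ and $\bar\a_6$, while $h=1$ for $\bar\a_7$ and $\bar\a_8$.

Now take $\l=k\o_r$ with $r\in\{1,6,7,8\}$, and let $c$ be the coefficient of $\bar\a_r$ in a positive root $\bar\d$.
In Theorem \ref{weyl}, a long root contributes $(ck+h)/h$. A short root contributes $(ck+t)/t$ for each of the six
numbers $t$ in (\ref{six}). The roots of $\fso_8$ contribute $1$. We write $[u,v]$ for the sequence $u,u+1,\dots,v$, and use
\begin{equation}\label{binom}
\prod_{t\in[u,v]}\frac{k+t}{t}=\binom{k+v}{k}\Big/\binom{k+u-1}{k}.
\end{equation}

\subsection*{Exceptional row}
Let $\ug=\fe_8$ and $r=8$. We record a root of $F_4$ by its coefficients on $\bar\a_8,\bar\a_7,\bar\a_6,\bar\a_1$.
Only $2342$ has $c=2$. It is long with $h=23$, and gives the factor $(2k+23)/23$. The roots with $c=1$ are
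$$\begin{array}{c|cccccccc}
\text{long}&1000&1100&1120&1220&1122&1222&1242&1342\\
h&1&2&8&9&14&15&21&22\\ \hline
\text{short}&1110&1111&1121&1221&1231&1232\\
h&5&8&11&12&15&18
\end{array}$$
Expanding the short ones by (\ref{six}), we get $44$ numbers, which make up the intervals
$$[1,22],\qquad[5,18],\qquad[8,15].$$
By (\ref{binom}) this proves (\ref{main}), the case $a=6$ of Theorem \ref{exc}.

For the eight simple algebras, the statement is Weyl's formula for the weight $k\ta$, as in
\cite[Proposition 1.1]{LMadv}. The root $\ta$ contributes $(2k+3a+5)/(3a+5)$, and each root with $(\d,\ta)=1$
contributes $(k+t)/t$ with $t=(\rho,\d)$. For $a=-1,0,1,2,4,8$, the tables of \cite{bou} show that these numbers $t$ make up
$$[1,3a+4],\qquad[\tfrac a2+2,\tfrac{5a}2+3],\qquad[a+2,2a+3],$$
the middle interval being empty for $a=-1$. For $\fg_2$ they are $1,\frac43,\frac53,2$. For $\fsl_2$ there are
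none, and the binomial coefficients in the theorem cancel. In each case (\ref{binom}) gives the stated formula. \qed

\subsection*{Subexceptional and Severi rows}
For $\fe_7$ we record coefficients on $\bar\a_7,\bar\a_6,\bar\a_1$. The long positive roots $100,120,122$ have
$h=1,7,13$. The short ones $001,010,011,110,111,121$ have $h=3,3,6,4,7,10$.
For $\fe_6$ the three positive roots are short, with $h=3,3,6$. Sorting by $c$ gives the following table.
$$\begin{array}{ccc|c|c|l}
\ug&r&c&h\text{ (long)}&h\text{ (short)}&\text{values of }t\\ \hline
\fe_7&1&1&&3,6,7,10&[1,12],\ [3,10],\ [5,8]\\
&&2&13&&13\\ \hline
\fe_7&7&1&1,7,13&4,7,10&[1,13],\ [4,10],\ 7\\ \hline
\fe_7&6&1&&3,4,6,7&[1,9],\ [2,8],\ [3,7],\ [4,6]\\
&&2&7,13&10&[7,13],\ 10\\ \hline
\fe_6&1&1&&3,6&[1,8],\ [4,5],\ 3,\ 6
\end{array}$$
Theorem \ref{rows} follows from (\ref{binom}), with $ck$ in place of $k$. \qed

\rem For a composition algebra of dimension $a\ge1$, the values that replace (\ref{six}) in \cite[\S3]{LMadv} are the interval
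$[h-\frac a2+1,h+\frac a2-1]$ together with one extra $h$. The list (\ref{six}) is this pattern at $a=6$, which explains
why the sextonions fit into the series. It also shows that the full four-parameter dimension formula of \cite[\S3]{LMadv}
holds at $a=6$, for the modules $M_\l$ with $\l\in\fa$. For that family, this answers a question raised in \cite[\S7]{LMsex}.

\end{document}
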